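\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Grp}{\operatorname{Gr}_{>0}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\X}{\mathcal X}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Total positivity of algebraic promotion maps]
{Total positivity of algebraic promotion maps\\
and bending of vector-relation configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reduced plabic graph whose positroid variety in $\Gr(k,n)$ has
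dimension $km$ and intersection number $N>0$. A generic $n$-tuple of vectors in
$\C^m$ extends in $N$ ways to a vector-relation configuration on $G$. The vectors
at $d$ vertices of a face then define an $N$-valued algebraic map from $\Gr(m,n)$
to $\Gr(m,d)$. Such maps were introduced, under the name of promotions, by
C.\,Even-Zohar, M.\,Parisi, M.\,Sherman-Bennett, R.\,Tessler, L.\,Williams, who
found that both branches of the 4-mass box promotion preserve total positivity.

We prove that this holds for all $m\geq 2$, all intersection numbers, and all
faces. With an explicit normalization of the vectors, and up to constant signs,
each of the $N$ branches is a real analytic map from the whole positive
Grassmannian $\Grp(m,n)$ to $\Grp(m,d)$. The main tool is a deformation of
configurations which keeps the boundary vectors totally positive and multiplies a
negative cross-ratio on a face by any prescribed positive number.
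\end{abstract}

\keywords{Total positivity, plabic graphs, promotion maps, positroid varieties,
real Schubert calculus}
\subjclass[2020]{14M15 (05E14, 14P05, 15B48)}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Let $G$ be a planar bipartite graph in a disc with black boundary vertices
$b_1,\dots,b_n$. A \emph{vector-relation configuration} on $G$ assigns a vector
$v_b\in\C^m$ to every black vertex and a nonzero number $K_e$ to every edge, so
that
\begin{equation}\label{VRC}
\sum_{e=(w,b)}K_e\,v_b=0\qquad\text{for every white vertex } w,
\end{equation}
see \cite{AGPR,EPSTW}. Its \emph{boundary} is the $m\times n$ matrix $Z$ with
columns $z_i=v_{b_i}$. The graph also determines a positroid variety
$\Pi_G\subset\Gr(k,n)$. If $G$ is reduced and $\dim\Pi_G=km$, then a generic $Z$
is the boundary of finitely many configurations, up to rescaling at the vertices.
Their number $N$ is the \emph{intersection number} of $G$.

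Choose black vertices $a_1,\dots,a_d$ in cyclic order around one face of $G$. The
$N$-valued map
\begin{equation}\label{prom0}
(z_1,\dots,z_n)\ \longmapsto\ (v_{a_1},\dots,v_{a_d})
\end{equation}
is called a \emph{promotion}. This notion is due to C.\,Even-Zohar, M.\,Parisi,
M.\,Sherman-Bennett, R.\,Tessler, L.\,Williams \cite{EPSTW}. It generalizes the
map used in \cite{ELPSTW} to describe the BCFW tiles of the amplituhedron.

For $N=1$ a promotion is a rational map. In \cite{EPSTW} such maps are conjectured
to be quasi-cluster homomorphisms, which would explain why they preserve total
positivity, and this is proved for several families. For $N>1$ the map is not
rational, and cluster algebras give no such explanation. It is shown in
\cite{EPSTW} that positivity is still preserved by both branches of the 4-mass box
promotion, for which $m=4$, $N=2$, and this is put forward as a sign of a
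positivity phenomenon beyond cluster algebras. Positivity of promotions is also
the basis of the approach of B.\,Hollering, E.\,Mazzucchelli, M.\,Parisi,
B.\,Sturmfels to the singularities of planar Feynman integrals, see
\cite[Section 9]{HMPS}. For graphs with one cycle, formulas for the intersection
number and the branch locus are given by T.\,Lam, J.-R.\,Li, F.\,Zaffalon in
\cite{LLZ}.

\medskip
The problem treated here is whether all branches of all promotions preserve total
positivity. We show that they do. Let $m\geq2$, and contract the white vertices of
degree two, which only say that two vectors are proportional. Theorem \ref{main1}
states that if all maximal minors of $Z$ are positive, then \emph{for every
configuration with boundary $Z$ and every face, the vectors $v_{a_1},\dots,v_{a_d}$,
$d\geq m$, can be rescaled so that they represent a point of $\Grp(m,d)$}.

In \eqref{norm} we fix the scale of these vectors by means of the trips of $G$.
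Theorem \ref{main2} states that each of the $N$ branches of \eqref{prom0} then
extends, up to constant signs of the columns, to a real analytic map
\[
\Grp(m,n)\ \longrightarrow\ \Grp(m,d).
\]
Dominance of the promotion is not assumed. It is a consequence, see Corollary
\ref{dominant}. We do not discuss the quasi-cluster property for $N=1$.

\medskip
The proof has three steps. The first is to see that all configurations with
positive boundary are real and infinitesimally rigid, Corollary \ref{rigid}. This
is a statement of the same kind as the Shapiro conjecture and its secant versions
\cite{EG,MTV,KP}, and we include a full proof. As in \cite{So}, real solutions are
first found near a degenerate limit.

The second step is a dimension count. It shows that any $m$ vectors on one face
are linearly independent, Theorem \ref{nonzero}.

The third step determines the signs of the minors. Suppose that a cross-ratio $X$
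of the vectors on a face is negative. Then, modulo $m-2$ of the vectors, four
others become points of a real affine line with $x_1-x_2+x_3-x_4=0$. We stretch
two opposite sides of this degenerate parallelogram by a factor $s>0$. Theorem
\ref{bend} extends the stretching to the whole graph, and the boundary stays
positive for all $s$. The cross-ratio becomes $s^2X$, and so takes the value $-1$.
At that moment a minor vanishes, contrary to the second step. The construction is
related to the bending deformations of \cite{JM} and to Maxwell's lifting of a
planar framework in equilibrium.

\medskip
Section \ref{sec prelim} contains the results that we quote and the statements of
the main theorems. Transversality is proved in Section \ref{sec trans} and reality
in Section \ref{sec real}. In Section \ref{sec face} we study the vertices of one
face, and in Section \ref{sec bend} we construct the bending. The main theorems
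are proved in Section \ref{sec proofs}, which ends with an example.

\section{Preliminaries and main results}\label{sec prelim}

\subsection{Positive matrices}

For a matrix with $m$ rows, $\Delta_I$ denotes the maximal minor in the columns
$I$, taken in increasing order. A real matrix is \emph{positive} if all $\Delta_I$
are positive. The row spans of positive $m\times n$ matrices form the positive
Grassmannian $\Grp(m,n)$. It is an open cell \cite{P}. In particular, the set of
positive matrices is connected.

\begin{lem}\label{closed}
Let $Z(t)$ be a continuous family of real $m\times n$ matrices on an interval.
Assume that the minors in $m$ cyclically consecutive columns never vanish. If one
matrix of the family is positive, then all are.
\end{lem}

\begin{proof}
A cell of the nonnegative Grassmannian is determined by its Grassmann necklace
\cite[Sections 16, 17]{P}. Hence a matrix with nonnegative maximal minors and
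nonzero cyclically consecutive minors is positive. So the set of $t$ with $Z(t)$
positive is open and closed.
\end{proof}

Let $m\geq2$, and let $(v_1,\dots,v_d)$ be a real matrix with nonzero maximal
minors. For an $(m-2)$-element set $S$ and indices $i_1<i_2<i_3<i_4$ outside $S$,
define the \emph{cross-ratio}
\begin{equation}\label{cross}
X=\frac{\Delta_{Si_1i_2}\,\Delta_{Si_3i_4}}{\Delta_{Si_1i_4}\,\Delta_{Si_2i_3}}
=\frac{(x_2-x_1)(x_4-x_3)}{(x_4-x_1)(x_3-x_2)} .
\end{equation}
Here $x_j$ is the affine coordinate of the image of $v_{i_j}$ on the
projectivization of the plane $\R^m/\langle v_i:i\in S\rangle$. We have $X\neq-1$,
by the Pl\"ucker relation
\begin{equation}\label{pl}
\Delta_{Si_1i_3}\Delta_{Si_2i_4}
=\Delta_{Si_1i_2}\Delta_{Si_3i_4}+\Delta_{Si_1i_4}\Delta_{Si_2i_3}.
\end{equation}

\begin{lem}\label{signs}
If all cross-ratios are positive, then after changing the signs of some columns
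the matrix represents a point of $\Grp(m,d)$.
\end{lem}

\begin{proof}
For $d=m$ there is nothing to prove. For $d=m+1$, changing the sign of a column
changes the signs of all minors but one, and the claim follows. Let $d\geq m+2$.
By induction we may assume that the minors of the first $d-1$ columns are
positive. Take $i_4=d$. By \eqref{cross} and \eqref{pl}, the minors
$\Delta_{Si_1d}$, $\Delta_{Si_2d}$, $\Delta_{Si_3d}$ have the same sign. At least
three indices smaller than $d$ lie outside $S$, so the sign of $\Delta_{Sid}$ does
not depend on $i$. Hence all minors containing the last column have the same sign.
\end{proof}

\subsection{Positroid varieties}

Let $x_i$, $i\in\Z$, be the coordinate functions on $\C^n$, with $x_{i+n}=x_i$.
For $C\in\Gr(k,n)$, let $f(i)$ be the least $j\geq i$ such that $x_i|_C$ lies in
the span of $x_{i+1}|_C,\dots,x_j|_C$. Then $f$ is a bijection of $\Z$ with
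$f(i+n)=f(i)+n$ and $i\leq f(i)\leq i+n$. The subspaces with a given $f$ form the
\emph{positroid stratum} $\Pi_f^\circ$. Its closure $\Pi_f$ is a \emph{positroid
variety}. The rank $r_f[a,b]$ of $x_a|_C,\dots,x_b|_C$ depends only on $f$, and
for $b\geq a-1$
\begin{equation}\label{ranks}
\begin{aligned}
\#\{j\geq a: f(j)\leq b\}&=b-a+1-r_f[a,b],\\
\#\{i<a: f(i)>b\}&=k-r_f[a,b].
\end{aligned}
\end{equation}
Let $\ell(f)$ be the number of pairs $i<j$ with $f(i)>f(j)$, counted up to
simultaneous shifts by the period.

\begin{thm}[\cite{KLS1,KLS2}]\label{KLS}
${}$
\begin{enumerate}
\item[(i)] The stratum $\Pi_f^\circ$ is smooth and irreducible of codimension
$\ell(f)$. Its closure is the union of the strata $\Pi_g^\circ$ with
$r_g\leq r_f$.
\item[(ii)] Any scheme-theoretic intersection of positroid varieties is reduced.
\end{enumerate}
\end{thm}

Part (ii) follows from the compatible Frobenius splitting of \cite{KLS2}, see
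\cite[Sections 1.2, 1.6]{BK}. An upper bound on the rank of one cyclic interval of
coordinates defines a Schubert variety, or the empty set. This Schubert variety is
a positroid variety, and its determinantal scheme structure is reduced.

\subsection{Plabic graphs}

By a \emph{plabic graph} we mean a bipartite graph $G$ in the interior of a disc,
with black vertices $B$, white vertices $W$ and edges $E$, together with $n$
\emph{legs}. The legs join distinct black vertices $b_1,\dots,b_n$ to $n$ points
placed clockwise on the boundary circle. There are no crossings, and every
component has a leg. Every vertex has degree at least two, legs included, except
that $b_i$ may be incident to its leg alone. Such a vertex is a \emph{lollipop}.

A \emph{corner} is a sector at a vertex between two consecutive edges or legs. A
\emph{trip} is a maximal directed path that turns maximally right at black
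vertices and maximally left at white vertices. Each corner is followed by exactly
one trip. A \emph{matching} is a set of edges and legs that covers every vertex
once.

Given weights $K\in(\C^\times)^E$, let $Q(K)$ be the quotient of the vector space
with basis $B$ by the relations $\sum_{e=(w,b)}K_e\,b$, $w\in W$. Put
\[
C(K)=\Big\{c\in\C^n:\ \sum_ic_ib_i=0\ \text{in}\ Q(K)\Big\},
\qquad k=|W|-|B|+n.
\]
Call $K$ \emph{regular} if the relations are linearly independent and
$b_1,\dots,b_n$ span $Q(K)$. In that case $C(K)\in\Gr(k,n)$. A \emph{gauge
transformation} multiplies all weights at a vertex other than $b_1,\dots,b_n$ by a
common factor. It does not change $C(K)$. The gauge classes of weights form a
torus $T_G$ of dimension $|E|-|W|-|B|+n$.

After Kasteleyn signs are inserted into the weights, $K\mapsto C(K)$ becomes
Postnikov's boundary measurement map, see \cite{Sp,AGPR}. So if regular weights
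exist, the closure of the image is a positroid variety $\Pi_G$, by \cite{P}.
Clearly $\dim\Pi_G\leq\dim T_G$. The graph is \emph{reduced} if equality holds.
This is equivalent to the usual definitions \cite{P,MS}.

The \emph{weight} $\wt$ of a directed path is the product of $K_e$ over its steps
from black to white and of $K_e^{-1}$ over its steps from white to black. Legs
contribute $1$.

\begin{thm}[{\cite[Section 13]{P}, \cite[Sections 5, 7]{MS}}]\label{PMS}
Let $G$ be reduced.
\begin{enumerate}
\item[(i)] All weights are regular, and $K\mapsto C(K)$ is an open embedding of
$T_G$ in $\Pi_G^\circ$.
\item[(ii)] No trip is closed. No trip, except that of a lollipop, passes an edge
or a leg twice. No two distinct trips pass two edges in the same order.
\item[(iii)] Every trip, except that of a lollipop, is the symmetric difference of
two matchings. Each of the two is the only matching with its set of legs, and the
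corresponding Pl\"ucker coordinates do not vanish on $\Pi_G^\circ$.
\end{enumerate}
\end{thm}

The matchings in (iii) are those assigned in \cite{MS} to the two boundary faces
at the end of the trip. Two consequences of (iii) will be used. A trip visits no
vertex twice. The weight of a trip is, up to sign, the ratio of the two Pl\"ucker
coordinates, so it extends to an invertible regular function on $\Pi_G^\circ$.

\subsection{Promotion}\label{sec promo}

A \emph{configuration} on $G$ is a solution $(K,v)$ of \eqref{VRC} with
$K\in(\C^\times)^E$. A gauge transformation at a black vertex $b$ rescales $v_b$
so that \eqref{VRC} is preserved. If $G$ is reduced, Theorem \ref{PMS}(i)
identifies the gauge classes of configurations with boundary $Z$ with the points
$C\in T_G\subset\Pi^\circ_G$ such that $C\subset\ker Z$.

For a positroid variety $\Pi$ of dimension $km$, put
\[
\X=\{(C,Z)\in\Pi\times\C^{m\times n}:\ C\subset\ker Z\}.
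\]
This is a vector bundle over $\Pi$, hence an irreducible variety, of dimension
$mn$. The \emph{intersection number} $N$ is the degree of the proper map
$\pi:\X\to\C^{m\times n}$. It is zero if $\pi$ is not dominant.

\begin{defn}
Let $m\geq2$. A plabic graph $G$ is admissible if it is reduced, $\dim\Pi_G=km$,
the intersection number is positive, and all white vertices have degree at least
three.

A blob is a point inside a face, joined within the face by noncrossing arcs to
distinct black vertices $a_1,\dots,a_d$, listed clockwise, where $d\geq m$.
\end{defn}

The condition on degrees is no restriction. A white vertex of degree two can be
contracted, and its neighbors, whose vectors are proportional, merged. Two
vertices $b_i,b_j$ are never merged, since $N>0$ and $m\geq2$.

\begin{thm}\label{main1}
Let $G$ be admissible. Every configuration with positive boundary is gauge
equivalent to a real one. For a real configuration with positive boundary and for
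any blob, there are signs such that $(\pm v_{a_1},\dots,\pm v_{a_d})$ represents a
point of $\Grp(m,d)$.
\end{thm}

Let $\gamma_j$ be the trip through the corner in which the $j$-th arc reaches
$a_j$. Let $\gamma_j^{\rm in}$ and $\gamma_j^{\rm out}$ be its parts before and
after $a_j$. The vectors
\begin{equation}\label{norm}
\hat v_j=v_{a_j}/\wt(\gamma_j^{\rm in}),\qquad j=1,\dots,d,
\end{equation}
are gauge invariant. We define the \emph{promotion} as the multivalued map that
sends the row span of $Z$ to the row span of $(\hat v_1,\dots,\hat v_d)$.

\begin{thm}\label{main2}
Let $G$ be admissible, with intersection number $N$, and fix a blob. There are
real analytic maps
\[
\psi_1,\dots,\psi_N:\ \Grp(m,n)\to\Grp(m,d)
\]
and diagonal $d\times d$ matrices $\sigma_1,\dots,\sigma_N$ with entries $\pm1$,
such that the $N$ branches of the promotion over $\Grp(m,n)$, wherever they are
defined, are $\psi_1\sigma_1,\dots,\psi_N\sigma_N$.
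\end{thm}

Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec proofs}.

\begin{rem}
In \cite{EPSTW} the vectors are normalized in another way, and a graph may carry
several blobs. Theorem \ref{main1} does not depend on the normalization, and both
theorems apply to each blob separately.
\end{rem}

\section{Transversality at real points}\label{sec trans}

\subsection{Products of transvections}

For a vector $z$ and a covector $y$, we write $zy$ for the operator
$v\mapsto y(v)z$.

\begin{lem}\label{transv}
Let $Z=(z_1,\dots,z_n)$ be positive. Let $y_1,\dots,y_n$ be real covectors such
that $y_i(z_i)=0$ and
\[
(1+tz_1y_1)\cdots(1+tz_ny_n)=1\qquad\text{for all } t\in\R.
\]
Then $y_1=\dots=y_n=0$.
\end{lem}

\begin{proof}
If $n=m$, the linear term $\sum z_iy_i=0$ gives the claim. Let $n>m$. Extend
$z_i,y_i$ periodically, and define $g_i$ by $g_0=1$, $g_i=g_{i-1}(1+tz_iy_i)$.
Then $g_{i+n}=g_i$ and $\det g_i=1$. Put $z_i(t)=g_{i-1}z_i$. For $j>i$, the vector
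$g_i^{-1}z_j(t)$ differs from $z_j$ by a combination of $z_{i+1},\dots,z_{j-1}$.
So the cyclically consecutive minors of $Z(t)=(z_1(t),\dots,z_n(t))$ are constant.
By Lemma \ref{closed}, $Z(t)$ is positive for all real $t$.

Let $\sum_{j=i}^{i+m}c_jz_j=0$ be a nontrivial relation. All $c_j$ are nonzero.
Put $p_j=\sum_{l=j+1}^{i+m}c_lz_l$, so that $p_{i-1}=p_{i+m}=0$. We have
\[
g_{j-1}p_{j-1}-g_jp_j=\big(c_j-t\,y_j(p_j)\big)z_j(t),
\]
and therefore
\[
\sum_{j=i}^{i+m}\big(c_j-t\,y_j(p_j)\big)z_j(t)=0 .
\]
The last coefficient is $c_{i+m}\neq0$. Since $Z(t)$ is positive, no coefficient
vanishes for any real $t$. Hence $y_j(p_j)=0$. Fix $j$ and take
$i=j-m+1,\dots,j$ in turn. We get $y_j(z_{j+1})=\dots=y_j(z_{j+m})=0$, so $y_j=0$.
\end{proof}

The relations among $m+1$ consecutive columns used here form the difference
equation associated with $Z$ in \cite{MOST}.

\subsection{Conormal vectors}

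\begin{thm}\label{transversal}
Let $Z$ be a positive $m\times n$ matrix and $U=\ker Z$. Every positroid stratum
meets $\Gr(k,U)$ transversally at each real point of their intersection. In
particular, a positroid variety that contains a real point of $\Gr(k,U)$ has
dimension at least $km$.
\end{thm}

\begin{proof}
Let $C$ be a real point of $\Pi_f^\circ\cap\Gr(k,U)$. The trace pairing identifies
the cotangent space to $\Gr(k,n)$ at $C$ with the space of $n\times n$ matrices
$\xi$ such that $\im\xi\subset C\subset\ker\xi$. Denote by $\xi_+$ the strictly
upper triangular part of $\xi$.

The stratum is the intersection of $n$ Schubert cells, the orbits of $C$ under the
groups of matrices that are upper triangular in the orders
$a,\dots,n,1,\dots,a-1$. By Theorem \ref{KLS}(ii), its conormal space is the sum
of their conormal spaces. A conormal vector $\xi$ to the $a$-th cell is strictly
upper triangular in the $a$-th order. Let $P$ be the projection to the coordinates
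$a,\dots,n$. Then $(1-P)\xi P=0$ and $\xi_+=(1-P)\xi+\xi P$. For $c\in C$ this
gives $\xi_+c=\xi Pc\in C$. Thus every conormal vector to the stratum has zero
diagonal and satisfies $\xi_+C\subset C$.

Suppose that $\xi$ is real and is also conormal to $\Gr(k,U)$, that is, $\xi U=0$.
Then $\xi=YZ$, where the columns of the $n\times m$ matrix $Y$ lie in $C$. Let
$y_i$ be the rows of $Y$. We have $\xi_{ij}=y_i(z_j)$, so $y_i(z_i)=0$ and
\[
(1+tz_1y_1)\cdots(1+tz_ny_n)=1+\sum_{r\geq1}t^r\,Z\xi_+^{r-1}Y=1,
\]
since the columns of $\xi_+^{r-1}Y$ lie in $C\subset U$. By Lemma \ref{transv},
$\xi=0$. The last statement follows because $\Gr(k,U)$ has codimension $km$.
\end{proof}

\section{Reality}\label{sec real}

\subsection{Comparison of two periods}

\begin{lem}\label{length}
Let $f$ label a stratum of $\Gr(k,n)$ and $g$ a stratum of $\Gr(k,n-1)$. If
$r_g[a,b]\leq r_f[a,b]$ for $2\leq a\leq n+1$ and all $b\geq a$, then
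$\ell(g)\geq\ell(f)$.
\end{lem}

\begin{proof}
Consider the sets
\begin{align*}
A&=\{(i,j):\ 1\leq i\leq n,\ \ i<j,\ \ f(i)>g(j)\},\\
A'&=\{(i,j):\ 2\leq j\leq n,\ \ i<j,\ \ f(i)\geq g(j)\}.
\end{align*}
Apply the first formula in \eqref{ranks} to $[i+1,f(i)-1]$, for the indices
$1\le i\le n$ with $f(i)>i$. This gives $\ell(f)\leq|A|$. The second formula,
applied to $[j,g(j)-1]$ for $2\le j\le n$, gives $|A'|\leq\ell(g)$.

If $(i,j)\in A$ and $j\leq n$, then $(i,j)\in A'$. If $j>n$, then
$j\leq g(j)<f(i)\leq2n$, so $2\leq j-n+1\leq n$. Moreover,
\[
f(i-n)=f(i)-n\geq g(j)-n+1=g(j-n+1),
\]
so $(i-n,j-n+1)\in A'$. The first entry is positive in the first case and
nonpositive in the second. We have obtained an injection $A\to A'$.
\end{proof}

\subsection{Solutions near a degenerate limit}

\begin{lem}\label{good}
For all $n\geq m\geq0$ there is a positive $m\times n$ matrix $Z$ with the
following property: for all $k$ and all $\Pi_f\subset\Gr(k,n)$ of dimension at
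most $km$, every point of $\Pi_f\cap\Gr(k,\ker Z)$ is real.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=0$, the variety $\Pi_f$ is a single coordinate
subspace. Let $m\geq1$. Let $Z_0$ be a matrix with the required property for
$(m-1,n-1)$, with columns numbered $2,\dots,n$, and put $U_0=\ker Z_0$. The matrix
\[
Z_\eta=\begin{pmatrix}1&\eta\ \ \eta^2\ \cdots\ \eta^{n-1}\\ 0&Z_0\end{pmatrix}
\]
is positive for small $\eta>0$, as one sees by expanding its minors along the
first row. There are finitely many $f$, so it is enough to treat one of them for
all small $\eta$. We may assume $1\leq k\leq n-m$.

Use $x_2,\dots,x_n$ as coordinates on the hyperplane
$x_1+\eta x_2+\dots+\eta^{n-1}x_n=0$. This identifies $\ker Z_\eta$ with $U_0$.
Extend these coordinates to a sequence $x'_j$ of period $n-1$, with $x'_j=x_j$ for
$2\leq j\leq n$. Let $2\leq a\leq n+1$ and $a\leq b\leq a+n-2$. We claim that the
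span of $x_a,\dots,x_b$ on the hyperplane extends regularly to $\eta=0$, and
becomes there the span of $x'_a,\dots,x'_b$. For $b\leq n$ this is clear. For
$b=n+p$, $p\geq1$, the function $x_1$ is proportional, modulo the other functions
of the list, to
\[
x_{p+1}+\eta x_{p+2}+\dots+\eta^{a-p-2}x_{a-1},
\]
and $x_{p+1}=x'_b$. This proves the claim.

Require that these spans have rank at most $r_f[a,b]$ on $C$. This defines a
closed subscheme $\Sigma\subset\Gr(k,U_0)\times\C$ over $\R$. For $\eta\neq0$ the
points of its fiber $\Sigma_\eta$ are those of $\Pi_f\cap\Gr(k,\ker Z_\eta)$. The
fiber $\Sigma_0$ is $Y\cap\Gr(k,U_0)$, where $Y\subset\Gr(k,n-1)$ is a reduced
union of positroid varieties $\Pi_g$, by Theorem \ref{KLS}. Each of these $g$
satisfies the assumption of Lemma \ref{length}, since $r_f[a,b]=k$ for longer
intervals. Hence
\[
\dim\Pi_g\leq\dim\Pi_f-k\leq k(m-1).
\]

By the choice of $Z_0$, all points of $\Sigma_0$ are real. By Theorem
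\ref{transversal}, which is trivial for a matrix with no rows, each of them lies
in a stratum of dimension exactly $k(m-1)$, and this stratum is transversal to
$\Gr(k,U_0)$. Such a stratum is open in $Y$. So $\Sigma_0$ is finite and reduced.
Since $\Sigma\to\C$ is proper, for small $\eta$ the fiber $\Sigma_\eta$ has at
most one point near each point of $\Sigma_0$, and no other points. For real $\eta$
the fiber is stable under complex conjugation, so its points are real.
\end{proof}

\subsection{Counting real solutions}

\begin{thm}\label{real}
Let $\Pi$ be a positroid variety of dimension $km$ with intersection number $N>0$.
For every positive $Z$, the intersection $\Pi\cap\Gr(k,\ker Z)$ consists of $N$
real points of $\Pi^\circ$ and is transversal. These points are the values of $N$
real analytic maps $\Grp(m,n)\to\Pi^\circ$.
\end{thm}

\begin{proof}
By Theorem \ref{transversal}, if $(C,Z)$ is a real point of $\X$ with $Z$
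positive, then $C\in\Pi^\circ$ and $\pi$ is a local isomorphism at $(C,Z)$. Since
$\pi$ is proper, these points form a finite covering of the connected set of
positive matrices. Over the matrix of Lemma \ref{good} they exhaust the fiber of
$\pi$. So the covering has $N$ sheets.

In the Stein factorization of $\pi$, the finite map has degree $N$, an irreducible
source and a normal target. Hence each fiber of $\pi$ has at most $N$ connected
components. Over a positive $Z$ we have found $N$ isolated points, so there are no
others. Finally, the covering descends to the cell $\Grp(m,n)$, over which it is
trivial.
\end{proof}

\begin{cor}\label{rigid}
Let $(K,v)$ be a configuration with positive boundary on an admissible graph. Then
it is gauge equivalent to a real configuration. Every solution $(\kappa,\dot v)$ of
\begin{equation}\label{lin}
\sum_{e=(w,b)}K_e(\kappa_ev_b+\dot v_b)=0,\qquad w\in W,
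\end{equation}
with $\dot v_{b_1}=\dots=\dot v_{b_n}=0$ is an infinitesimal gauge transformation.
\end{cor}

\begin{proof}
Make the weights equal to $1$ on a spanning forest in which each tree contains
exactly one $b_i$. This fixes the gauge. Since $C(K)$ is real, $C(\bar K)=C(K)$.
So $K$ is real by Theorem \ref{PMS}(i). Then $v$ is real, because $b_1,\dots,b_n$
span $Q(K)$.

Equations \eqref{lin} are the linearization of \eqref{VRC}, with
$\dot K_e=\kappa_eK_e$. If the boundary is fixed, the variation of $C(K)$ is
tangent to both $\Pi_G^\circ$ and $\Gr(k,\ker Z)$, so it is zero. By Theorem
\ref{PMS}(i) we can subtract an infinitesimal gauge transformation and get
$\kappa=0$. Then $\dot v$ defines a linear map on $Q(K)$ that vanishes on
$b_1,\dots,b_n$. Hence $\dot v=0$.
\end{proof}

\section{Vertices of a face}\label{sec face}

In this section $G$ is admissible, and $a_1,\dots,a_d$ are the vertices of a blob
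in a face $F$.

\subsection{Trips along a face}

A trip, other than that of a lollipop, cuts the disc into a left and a right side.
By the turning rule, the other edges at its black vertices lie on the left, and
the other edges at its white vertices lie on the right.

\begin{lem}\label{corners}
No trip passes through corners of $F$ at two different black vertices.
\end{lem}

\begin{proof}
Suppose that $\gamma$ passes through such corners at $a$ and later at $a'$. The
segment of $\gamma$ from $a$ to $a'$, followed by an arc in $F$, is a simple
closed curve. The part of $\gamma$ before $a$ joins the left side of this curve to
the boundary circle. So the region $R$ enclosed by the curve lies on its right.
Edges inside $R$ meet the curve only at white vertices.

Let $w$ be the vertex that follows $a$ on $\gamma$, and let $e$ be the edge by
which $\gamma$ leaves $w$. The trip $\gamma'\neq\gamma$ that arrives at $w$ along
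$e$ turns into $R$, since $w$ has degree at least three. It is not closed, so it
must leave $R$. It does so at a white vertex $w'$ of the segment, along an edge
$e'$ of the segment. We have $w'\neq w$, since $\gamma'$ visits no vertex twice.
So both $\gamma$ and $\gamma'$ pass $e$ before $e'$. This contradicts Theorem
\ref{PMS}(ii).
\end{proof}

For $J\subset\{1,\dots,d\}$, $|J|\geq2$, let $G_J$ be the graph obtained from $G$
by placing a new white vertex $w_0$ at the blob and turning the arcs to $a_j$,
$j\in J$, into edges. Then
\begin{equation}\label{dimGJ}
\dim T_{G_J}=km+|J|-1 .
\end{equation}

\begin{cor}\label{newtrips}
The trips of $G_J$ through the corners at $w_0$ are pairwise distinct. They have
the form
\[
\gamma_j^{\rm in},\quad a_j\to w_0\to a_{j'},\quad \gamma_{j'}^{\rm out},
\]
where $j'$ follows $j$ in the cyclic order of $J$.
\end{cor}

\begin{proof}
The new edge at $a_j$ splits the corner followed by $\gamma_j$. By Lemma
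\ref{corners}, the paths $\gamma_j^{\rm in}$ and $\gamma_{j'}^{\rm out}$ pass
through no other split corner.
\end{proof}

\subsection{Linear independence}

\begin{lem}\label{indep}
For any weights $K$, the vertices $a_1,\dots,a_d$ are linearly independent in
$Q(K)$.
\end{lem}

\begin{proof}
For each $j$ we construct a function $\phi:B\to\C$ that satisfies all relations,
is nonzero at $a_j$, and vanishes at the other $a_l$. If $a_j$ is a lollipop, take
its indicator function.

Otherwise put $\phi=0$ strictly to the right of $\gamma_j$. The relations at the
white vertices on the right then hold. The relation at a white vertex of
$\gamma_j$ now involves only its two neighbors on $\gamma_j$. We satisfy these
relations by nonzero values of $\phi$ along $\gamma_j$. Take one of the matchings
of Theorem \ref{PMS}(iii). It covers the vertices of $\gamma_j$ by edges and legs
of $\gamma_j$. So it matches the white vertices on the left with black vertices
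strictly on the left. By uniqueness of the matching, the determinant of the
corresponding square matrix of weights has exactly one term. Hence the relations
on the left can be solved as well.

The face $F$ lies to the right of $\gamma_j$. At a black vertex of $\gamma_j$, the
only corner on the right is the one followed by $\gamma_j$. So, by Lemma
\ref{corners}, the vertices $a_l$, $l\neq j$, are not on $\gamma_j$. They lie
strictly to the right, and $\phi(a_l)=0$.
\end{proof}

\begin{thm}\label{nonzero}
For a real configuration with positive boundary, all maximal minors of
$(v_{a_1},\dots,v_{a_d})$ are nonzero.
\end{thm}

\begin{proof}
Suppose that $\sum_{j\in J}c_jv_{a_j}=0$ is a nontrivial real relation with
$|J|=m$. By Lemma \ref{indep}, the element $q=\sum c_ja_j$ of $Q(K)$ is nonzero.
So the kernel $C'$ of the map $\C^n\to Q(K)/\langle q\rangle$ is a real subspace
of dimension $k+1$. It is contained in $\ker Z$.

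Give the new edges of $G_J$ the weights $c_j$. If some $c_j$ vanish, approximate
them by nonzero numbers. The resulting weights are regular, and we see that
$C'\in\Pi_{G_J}$. By \eqref{dimGJ}, $\dim\Pi_{G_J}<(k+1)m$. This contradicts
Theorem \ref{transversal}.
\end{proof}

\section{Bending}\label{sec bend}

\subsection{Stresses}

Let $H$ be any bipartite graph in the disc with legs at distinct black vertices.
It need not be reduced. Let $(K,v)$ be a real configuration on $H$.

A \emph{marking} is a function $\ep$ from the trips of $H$ to $\{0,1\}$. Let $e$
be an edge or a leg with black end $b$. Denote by $\ep_e^+$ the mark of the trip
that leaves $b$ along $e$, and by $\ep_e^-$ the mark of the trip that arrives at
$b$ along $e$. Put $\theta_e=\ep_e^+-\ep_e^-$.

Number the edges and legs $e_1,\dots,e_r$ at a vertex clockwise if the vertex is
black, and counterclockwise if it is white. In both cases the trip that arrives
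along $e_{j+1}$ leaves along $e_j$. Writing $j$ for $e_j$, we have
\begin{equation}\label{marks}
\ep^-_{j+1}=\ep^+_j\ \ \text{at a black vertex},\qquad
\ep^+_{j+1}=\ep^-_j\ \ \text{at a white vertex}.
\end{equation}
In particular, the sum of the $\theta_e$ at any vertex is zero.

\begin{defn}
A stress with marking $\ep$ consists of real covectors $u_w$ at the white vertices
and real covectors $y_e$ on the edges and legs, such that
\begin{enumerate}
\item[(i)] $y_e=K_eu_w$ for every edge $e=(w,b)$;
\item[(ii)] the sum of the $y_e$ at every black vertex is zero;
\item[(iii)] $y_e(v_b)=\theta_e$ for every edge or leg $e$ with black end $b$.
\end{enumerate}
\end{defn}

\begin{lem}\label{extend}
Let $G$ be admissible, and let a real configuration with positive boundary be
given on $H=G_J$. Denote the new edges by $e_j$ and their weights by $c_j$,
$j\in J$. Let $\ep$ be a marking of $H$, and let $u$ be a real covector with
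$c_j\,u(v_{a_j})=\theta_{e_j}$ for $j\in J$. Then there is a stress with marking
$\ep$ and $u_{w_0}=u$.
\end{lem}

\begin{proof}
On the space of all real pairs $(\kappa,\dot v)$ on $G$ with
$\dot v_{b_1}=\dots=\dot v_{b_n}=0$, consider the linear function
\[
\Lambda=\sum_{e\in E}\theta_e\kappa_e-\sum_{j\in J}c_j\,u(\dot v_{a_j}).
\]
The infinitesimal gauge transformation at a vertex has $\kappa_e=1$ on the edges
of $G$ at that vertex, and also $\dot v_b=-v_b$ if it is a black vertex $b$. The
value of $\Lambda$ on it is the sum of the $\theta_e$ over the edges of $H$ at the
vertex, which is zero. By Corollary \ref{rigid}, $\Lambda$ vanishes on the
solutions of \eqref{lin}. Hence there are real covectors $u_w$ with
\[
\Lambda=\sum_{w\in W}u_w\Big(\sum_{e=(w,b)}K_e(\kappa_ev_b+\dot v_b)\Big).
\]
Define $y_e$ on the edges by (i). The coefficients of $\kappa_e$ give (iii) on the
edges of $G$. The coefficients of $\dot v_b$ give (ii) for $b\neq b_1,\dots,b_n$.
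Define $y_e$ on the legs so that (ii) holds at $b_1,\dots,b_n$. Then (iii) holds
on the legs, since the $\theta_e$ sum to zero at each $b_i$.
\end{proof}

\subsection{The deformation}

Given a stress and a number $s>0$, define for every edge or leg $e$ with black end
$b$ the operator
\[
A_e=1+\alpha_e\,v_by_e,\qquad \alpha_e=(s-1)\,s^{-\ep_e^-}.
\]
In all four cases for $\ep_e^\pm$ we have $1+\alpha_e\theta_e=s^{\theta_e}$.
Therefore
\begin{equation}\label{eigen}
\det A_e=s^{\theta_e},\qquad A_ev_b=s^{\theta_e}v_b,\qquad
y_eA_e=s^{\theta_e}y_e .
\end{equation}

\begin{lem}\label{flat}
There are operators $g_\Phi(s)\in GL_m(\R)$, indexed by the faces $\Phi$ of $H$,
such that $g_{\Phi'}=g_\Phi A_e$ whenever one crosses an edge or a leg $e$ from
$\Phi$ to $\Phi'$ with the black end of $e$ on the right. We may require
$g_\Phi=1$ for one chosen face.
\end{lem}

\begin{proof}
The disc is simply connected, so it is enough to check that $A_1\cdots A_r=1$ at
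every vertex. At a black vertex $b$, formulas \eqref{eigen} and \eqref{marks} give
\[
A_1\cdots A_r=1+v_b\sum_j\alpha_js^{\theta_1+\dots+\theta_{j-1}}y_j
=1+\alpha_1v_b\sum_jy_j=1,
\]
because $\theta_1+\dots+\theta_{j-1}=\ep_j^--\ep_1^-$. At a white vertex $w$, let
$q_j$ be the $j$-th term $K_ev_b$ of \eqref{VRC}. Then $A_j=1+\alpha_jq_ju_w$ and
\[
A_1\cdots A_r=1+\sum_j\alpha_js^{\theta_{j+1}+\dots+\theta_r}q_ju_w
=1+\alpha_r\Big(\sum_jq_j\Big)u_w=1,
\]
because $\theta_{j+1}+\dots+\theta_r=\ep_j^--\ep_r^-$.
\end{proof}

For each black vertex $b$ choose an adjacent face $\Phi$, and put
$v_b(s)=g_\Phi(s)v_b$. By \eqref{eigen}, another choice of the face multiplies
$v_b(s)$ by an integer power of $s$.

\begin{thm}\label{bend}
There are integers $n_e$ such that, for every $s>0$, the weights $s^{n_e}K_e$ and
the vectors $v_b(s)$ form a real configuration on $H$. If the boundary of $(K,v)$
is positive, then the boundary of this configuration is positive for every $s>0$.
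\end{thm}

\begin{proof}
Let $g_0,g_1,\dots,g_r=g_0$ be the operators of the faces around a white vertex
$w$, with $g_j=g_{j-1}A_j$. Summing $g_j-g_{j-1}=\alpha_jg_{j-1}q_ju_w$, we get
\[
\sum_js^{-\ep_j^-}g_{j-1}q_j=0,
\]
provided that $u_w\neq0$ and $s\neq1$. In the remaining cases all $g_j$ are equal,
and so are all $s^{-\ep_j^-}$, and the same relation follows from \eqref{VRC}.
This proves the first statement.

Now let $g_0,g_1,\dots,g_n=g_0$ be the operators of the faces along the boundary
circle, so that $g_i=g_{i-1}(1+\alpha_iz_iy_i)$, where $i$ refers to the $i$-th
leg. Up to positive factors, the new boundary vectors are $z_i(s)=g_{i-1}z_i$. As
in the proof of Lemma \ref{transv}, with indices modulo $n$,
\[
\det\big(z_{i+1}(s),\dots,z_{i+m}(s)\big)
=\det g_i\cdot\det(z_{i+1},\dots,z_{i+m})\neq0 .
\]
At $s=1$ the boundary is the original one. It remains to apply Lemma
\ref{closed}.
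\end{proof}

\section{Positivity of promotion}\label{sec proofs}

\subsection{Proof of Theorem \ref{main1}}

By Corollary \ref{rigid} we may assume that the configuration is real. Write $v_j$
for $v_{a_j}$. By Theorem \ref{nonzero} and Lemma \ref{signs}, it is enough to
show that every cross-ratio \eqref{cross} is positive.

Suppose that $X=-\rho^2$, $\rho>0$, for some $S$ and $i_1<i_2<i_3<i_4$. The points
\[
(x_1,x_2,x_3,x_4)=(0,\ \rho,\ \rho+1,\ 1)
\]
have the same cross-ratio. So the plane $L=\R^m/\langle v_i:i\in S\rangle$ has a
real basis in which $v_{i_j}=\nu_j\cdot(1,x_j)$ with $\nu_j\neq0$. Let $u$ be the
first coordinate on $L$, regarded as a covector on $\R^m$. Since
$x_1-x_2+x_3-x_4=0$, there is a real relation
\[
\sum_{j=1}^4\frac{(-1)^j}{\nu_j}\,v_{i_j}+\sum_{i\in S}c_iv_i=0 .
\]
Write it as $\sum_{i\in J}c_iv_i=0$, where $J$ is the set of indices with nonzero
coefficient. It extends our configuration to $G_J$.

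The numbers $c_i\,u(v_i)$ are $-1,1,-1,1$ for $i=i_1,\dots,i_4$, and are zero for
$i\in S$. As the nonzero ones alternate in sign, we can give the corners at $w_0$
marks $0$ and $1$ so that $\theta_{e_i}=c_i\,u(v_i)$ for all $i\in J$. By
Corollary \ref{newtrips} these corners belong to distinct trips. Giving all other
trips the mark $0$, we obtain a marking of $G_J$. Lemma \ref{extend} provides a
stress with $u_{w_0}=u$. Apply Theorem \ref{bend}, with $g_\Phi=1$ on one of the
faces at $w_0$, and then forget $w_0$. For every $s>0$ we get a real configuration
on $G$ with positive boundary.

We compute its cross-ratio $X(s)$. The faces at $w_0$ are the parts into which $F$
is cut. Their operators are products of the $A_{e_i}^{\pm1}$, where
$A_{e_i}=1+\alpha_{e_i}c_iv_iu$. They fix $\ker u$ pointwise. So the vectors $v_i$,
$i\in S$, are unchanged up to scale, and the operators act on $L$. For $i\in S\cap
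J$, the operator $A_{e_i}$ acts on $L$ trivially. By \eqref{eigen}, the operator
of $e_{i_j}$ acts on the coordinate $x$ as the dilation with center $x_j$ and
ratio $s$ for odd $j$, and $s^{-1}$ for even $j$.

Thus the faces between $e_{i_j}$ and $e_{i_{j+1}}$, where $j$ is taken modulo $4$,
all act on $x$ by the same affine map. This map sends $x_j,x_{j+1}$ to their new
values. The slopes of the four maps alternate between two numbers with ratio $s$.
By \eqref{cross},
\[
X(s)=s^{\pm2}X .
\]
Hence $X(s)=-1$ for some $s>0$. By \eqref{pl}, a maximal minor of
$(v_1(s),\dots,v_d(s))$ vanishes. This contradicts Theorem \ref{nonzero}.
\qed

\subsection{Proof of Theorem \ref{main2}}

For $d=m$ there is nothing to prove, so let $d>m$. Let $C(Z)$ be one of the $N$
maps of Theorem \ref{real}. The complement of $T_G$ in $\Pi_G$ has dimension less
than $km$. Hence $C(Z)\in T_G$ for all positive $Z$ outside a proper algebraic
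subset. Fix such a matrix $Z_0$. For $Z$ near $Z_0$ we have a real configuration
that depends analytically on $Z$.

Let $|J|=m+1$. By Theorem \ref{nonzero} there is a relation
$\sum_{j\in J}c_jv_{a_j}=0$, unique up to a factor, and all $c_j$ are nonzero. By
Lemma \ref{indep} it gives regular weights on $G_J$, and hence a real point
\[
C_J(Z)\in\Pi_{G_J}\cap\Gr(k+1,\ker Z).
\]
Theorem \ref{transversal} and \eqref{dimGJ} imply
$\dim\Pi_{G_J}=(k+1)m=\dim T_{G_J}$. So $G_J$ is reduced. Its intersection number
is positive, since the intersection at $C_J(Z)$ is transversal. By Theorem
\ref{real}, $C_J(Z)$ extends to a real analytic map
$\Grp(m,n)\to\Pi^\circ_{G_J}$.

The relation among the normalized vectors \eqref{norm} has the coefficients
$\hat c_j=c_j\wt(\gamma_j^{\rm in})$. The trip of $G_J$ described in Corollary
\ref{newtrips} has the weight
\[
\wt(\gamma_j^{\rm in})\,\frac{c_j}{c_{j'}}\,\wt(\gamma_{j'}^{\rm out})
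=\frac{\hat c_j}{\hat c_{j'}}\,\wt(\gamma_{j'}).
\]
By Theorem \ref{PMS}(iii), the left-hand side is an invertible regular function of
$C_J(Z)\in\Pi^\circ_{G_J}$, and $\wt(\gamma_{j'})$ is an invertible regular
function of $C(Z)\in\Pi_G^\circ$. So $\hat c_j/\hat c_{j'}$ extends to a real
analytic function without zeros on $\Grp(m,n)$. By Cramer's rule,
\[
\hat c_j/\hat c_{j'}
=\pm\,\Delta_{J\setminus j}(\hat v)/\Delta_{J\setminus j'}(\hat v).
\]
Letting $j$ and $J$ vary, we find that all ratios
$\Delta_I(\hat v)/\Delta_{I'}(\hat v)$ have such extensions.

These ratios are rational functions of $(C(Z),Z)$. By the identity theorem and
continuity, they agree with their extensions wherever $C(Z)\in T_G$. So the branch
extends to a real analytic map $\Grp(m,n)\to\Gr(m,d)$ on which no Pl\"ucker
coordinate vanishes. By Theorem \ref{main1}, a change of signs of the columns puts
its value at $Z_0$ in $\Grp(m,d)$. Since $\Grp(m,n)$ is connected, the same signs
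work at every point.
\qed

\subsection{Dominance}

\begin{cor}\label{dominant}
Near any configuration with positive boundary on an admissible graph, the map
$Z\mapsto([v_{a_1}],\dots,[v_{a_d}])\in(\mathbb{RP}^{m-1})^d$ is a submersion.
\end{cor}

\begin{proof}
A covector that annihilates the image of the differential is given by real
covectors $y_j$ such that $y_j(v_{a_j})=0$ and $\sum_jy_j(\dot v_{a_j})=0$ for all
solutions of \eqref{lin}, now with no condition at the boundary. Erase the legs of
$G$, regard $G$ as a graph on the sphere, and remove a small disc around the blob.
The arcs of the blob become legs. Expressing $-\sum_j y_j(\dot v_{a_j})$ through
the equations \eqref{lin}, as in Lemma \ref{extend}, we get a stress with zero
marking and with the covectors $y_j$ on the new legs. By Lemma \ref{flat}, the
product of the operators $1+(s-1)v_{a_j}y_j$ along the new boundary circle equals
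$1$, identically in $s$. Reversing the order of the columns preserves
$\Grp(m,d)$. So Theorem \ref{main1} and Lemma \ref{transv} give $y_j=0$ for all
$j$.
\end{proof}

\subsection{An example}

Let $m=3$, $n=3d$, $d\geq3$. Take black vertices $a_1,\dots,a_d$ in addition to
$b_1,\dots,b_n$. For each $j$ modulo $d$, take one white vertex adjacent to
$b_{3j-2},b_{3j-1},a_j$ and another adjacent to $a_j,b_{3j},a_{j+1}$. Here $k=d$
and $\dim T_G=3d$.

A configuration is a $d$-gon in the projective plane whose $j$-th vertex lies on
the line $z_{3j-2}z_{3j-1}$ and whose $j$-th side passes through $z_{3j}$. Its
first vertex is a fixed point of a composition of $d$ perspectivities. For generic
$Z$ there are two such polygons, so $G$ is admissible with $N=2$. Theorem
\ref{main1}, applied to the central face, says that if $z_1,\dots,z_{3d}$ are the
vertices of a convex polygon, then both $d$-gons are real and projectively convex.

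\end{document}
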